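\documentclass[preprint,amsmath,amssymb]{revtex4}
\usepackage{amsmath,amssymb,amsfonts,bm}

\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\MI{\mathcal{I}}
\def\MN{\mathcal{N}}
\def\MM{\mathcal{M}}
\def\MO{\mathcal{O}}
\def\MC{\mathcal{C}}
\def\MF{\mathcal{F}}
\def\Mo{\boldsymbol{\Delta}}
\def\hh{\mathfrak{h}}
\def\tr{{\rm tr}\,}

\begin{document}

\title{A Closed Formula for the Order $N^0$ Mutual Information in AdS/CFT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the order $N^0$ mutual information $\MI_{AB}$ of two balls in strongly coupled $\MN=4$ SYM as an exact function of their radius $a$ and separation $L$. We first prove that the mutual information of a sequence of conformal field theories converges to that of its generalized free fields, provided that correlators factorize and that the thermal partition function converges at a temperature fixed by $a/L$. At strong coupling the second condition is the absence of the Hawking--Page transition, $L>2a\cosh(\pi/6)$. We then evaluate the mutual information of generalized free fields of any spin, without using replicas. For the complete Kaluza--Klein spectrum of AdS$_5\times S^5$, the result is a geometrically convergent sum of single integrals of logarithms of finite Toeplitz determinants with hypergeometric entries. It fixes the long distance expansion to all orders, with rational coefficients. The same formula gives the one-loop graviton term in AdS$_3$, and the mutual information of the free scalar and Maxwell fields in four dimensions, at finite separation.
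\end{abstract}

\maketitle

\section{Introduction}

The mutual information of two separated regions, $\MI_{AB}=S_A+S_B-S_{A\cup B}$, is one of the few measures of correlation that stay finite in a continuum field theory. In a large $N$ gauge theory with a gravity dual, the Ryu--Takayanagi formula \cite{RT} gives its term of order $N^2$, and this term is zero beyond a critical separation \cite{headrick}. What remains is of order $N^0$. Faulkner, Lewkowycz and Maldacena (FLM) argued that it is the mutual information of the bulk fields between the two regions enclosed by the minimal surfaces \cite{FLM}.

We take $A$ and $B$ to be balls of radius $a$, with centers a distance $L$ apart, in the vacuum of $SU(N)$ $\MN=4$ SYM. Then $\MI_{AB}$ depends on the geometry only through
\beq\label{eta}
\eta=\frac{4a^2}{L^2}=\frac{4q}{(1+q)^2},\qquad 0<q<1 .
\eeq
Molina-Vilaplana \cite{MV} studied this configuration by replacing twist operators with surface operators, on the basis of an analogy. He obtained the estimate $\MI_{AB}\sim\kappa^2\lambda^{-2}L^{-8}$, where $\lambda$ is the 't~Hooft coupling and $\kappa$ depends on the parameters of a probe brane.

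Much more is now known about the long distance expansion \cite{CCT,cardy}. Its leading coefficient was found for scalar operators in \cite{AF} and for operators with spin in \cite{CFLZ,CTT}. The terms that involve two replicas were resummed in \cite{ACGP,ABPV}. Jia has given a formal expansion to all orders, whose coefficients are multiple modular integrals of correlators \cite{jia1}. He has also bounded $\MI_{AB}$ by a thermal partition function \cite{jia2}, a bound applied to the leading large $N$ term in \cite{grimaldi}. Generalized free fields were studied in \cite{BCM}, and the one-loop term in AdS$_3$ has been computed as a power series \cite{BDHM,BM}.

Exact results at finite separation are scarce. They cover the chiral fermion \cite{CFH,LX}, the chiral current \cite{ACHP}, and the difference between two scalars and a Maxwell field \cite{ACHM}. The work closest to ours is that of Abate and Martinek \cite{AM}, who reduce free massless fermions in any dimension to a tower of fields in AdS$_2$. Each term of their sum requires the solution of a Painlev\'e VI equation. To our knowledge, the order $N^0$ term has not been obtained at finite separation in any holographic theory.

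In this note we obtain it. In the supergravity limit $N,\lambda\to\infty$,
\beq\label{main}
\boxed{\;\MI_{AB}\;\longrightarrow\;-\frac{\pi}{2}\sum_{n=3}^{\infty}\nu_n\int_0^\infty\frac{dt}{|\sin\pi z|^2}\,
\log\Big[(1-\eta)^{|z|^2}\,T_n\Big],\qquad z=\frac n2+it,\;}
\eeq
where
\beq\label{nun}
\nu_n=\frac{n(n^2-4)(n^4+95n^2+2424)}{2520}=20,\ 80,\ 226,\ 544,\ 1185,\ 2400,\dots
\eeq
and $T_n=\det(\varphi_{i-j})_{i,j=1}^n$ is the Toeplitz determinant with entries
\beq\label{entries}
\varphi_k=\overline{\varphi_{-k}}=\eta^{k/2}\,\frac{(z)_k}{k!}\;{}_2F_1(z+k,\bar z;k+1;\eta),\qquad k\ge0 .
\eeq
The sum includes every Kaluza--Klein mode and any number of exchanged particles. It converges geometrically for all $\eta<1$.

Two standard properties of the gauge theory are taken as input. They are large $N$ factorization, and the dominance of the gas of supergravity particles below the Hawking--Page temperature. From these we prove (\ref{main}) for $L>2a\cosh(\pi/6)\simeq2.28\,a$, with no use of the replica trick or of the FLM formula. At smaller separations the right hand side is still the exact mutual information of the limiting free fields. Its identification with $\MI_{AB}$ in the rest of the disconnected phase relies on \cite{FLM}.

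\section{Mutual Information, Modular Operators and Toeplitz Determinants}

In this section we first express the correlations between two balls through the conformal Hamiltonian, and use this to take the large $N$ limit. We then reduce the limit to a Fredholm determinant and evaluate it.

\subsection{Mutual information between two balls}\label{balls}

We assume the usual structure of a unitary CFT on $\mathbb R\times S^{d-1}$. The bosonic and fermionic fields smeared in the causal diamond of a ball generate a von Neumann algebra, for which the vacuum $\Omega$ is cyclic and separating. Spacelike separated algebras commute in the graded sense. The modular flow of a ball is geometric \cite{HL}.

A conformal map takes $A$ to $\{r<q\}$ and $B$ to $\{r>1\}$. The conformal transformations that act on the time axis by M\"obius maps and commute with rotations form a cover of $SL(2,\mathbb R)$. Its generators include the conformal Hamiltonian $H$, whose eigenvalues are the scaling dimensions, and the modular generator $K$ of the unit ball. Let $U$ be the dilatation that takes $A$ to the unit ball. The modular operators of the two regions satisfy
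\beq\label{modular}
U\Mo_AU^{-1}=e^{-2\pi K},\qquad \Mo_B=e^{2\pi K}.
\eeq
Buchholz, D'Antoni and Longo, proving a formula of Schroer and Wiesbrock, showed that in every positive energy representation $\Mo_B^{-1/4}\Mo_A^{-1/4}=q^HU$ on a core of $\Mo_A^{-1/4}$ (Theorem 2.3 and Proposition 3.1 of \cite{BDL}). Hence
\beq\label{BDL}
\langle f_B,f_A\rangle=\big\langle\Mo_B^{1/4}f_B,\;q^HU\,\Mo_A^{1/4}f_A\big\rangle
\eeq
for all $f_A$ and $f_B$ in the domains of $\Mo_A^{1/4}$ and $\Mo_B^{1/4}$.

Let $\MM$ be the graded tensor product of the algebras of $A$ and $B$. Let $\rho$ be the vacuum state on $\MM$, and $\sigma$ the product of its two restrictions. The mutual information is defined without a cutoff as the relative entropy $\MI_{AB}=S(\rho\Vert\sigma)$.

We will use Kosaki's norms $\Vert\psi\Vert_p$ of a functional $\psi$ relative to $\sigma$. For matrices, $\Vert\psi\Vert_p$ is the Schatten $p$-norm of $\sigma^{(1-p)/2p}\,\psi\,\sigma^{(1-p)/2p}$. On any von Neumann algebra they have the following properties \cite{jencova,HM,OP}.
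\begin{itemize}
\item[(a)] $\Vert\psi\Vert_p$ is nondecreasing in $p$. For $p=2$ it is the Hilbert norm $\sup_x|\psi(x)|/\Vert\Mo_\sigma^{1/4}x\Omega_\sigma\Vert$, where $\Omega_\sigma$ is the vector representing $\sigma$.
\item[(b)] If $\Vert\rho\Vert_2<\infty$, then $\frac{p}{p-1}\log\Vert\rho\Vert_p$ decreases to $S(\rho\Vert\sigma)$ as $p\downarrow1$.
\item[(c)] Let $\Phi$ be a normal, unital, completely positive map into $\MM$ with $\sigma\circ\Phi$ faithful. Then $V:\psi\mapsto\psi\circ\Phi$ does not increase the relative entropy. Both $V$ and its $p=2$ adjoint $V^\dagger$, the Petz recovery map, are contractions for every $p$. Here the norms of $V\psi$ are taken relative to $V\sigma$.
\item[(d)] Along an increasing sequence of subalgebras that generates $\MM$, the values of $S(\rho\Vert\sigma)$ and $\Vert\rho\Vert_2$ for the restricted states converge to their values on $\MM$.
\end{itemize}

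Let $x_A$ and $x_B$ be operators in the two regions, and let $J_A$ be the modular conjugation of $A$. Equation (\ref{BDL}) and the identity $\Mo_A^{1/4}x_A^*\Omega=J_A\Mo_A^{1/4}x_A\Omega$ give
\beq
\rho(x_Ax_B)=\big\langle q^HUJ_A\,\Mo_A^{1/4}x_A\Omega,\;\Mo_B^{1/4}x_B\Omega\big\rangle .
\eeq
The right hand side is a bilinear form in $\Mo_A^{1/4}x_A\Omega$ and $\Mo_B^{1/4}x_B\Omega$, with the same Hilbert--Schmidt norm as $q^H$. Since $\Mo_\sigma=\Mo_A\otimes\Mo_B$, the state $\rho$ is normal on $\MM$ whenever this norm is finite, and (a) and (b) give
\beq\label{Z}
\Vert\rho\Vert_2^2={\rm Tr}\,q^{2H}\equiv Z(q^2),\qquad \MI_{AB}\le\log Z(q^2).
\eeq
This is the result of \cite{jia2}, in the operator form needed below.

\subsection{The large $N$ limit}\label{largeN}

Consider a sequence of CFTs labelled by $N$. The label $\infty$ denotes the theory of generalized free fields defined by the limiting two-point functions of the Hermitian single-trace operators $\MO_i$. We make two assumptions.
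\begin{itemize}
\item[(F)] \emph{Factorization.} The vacuum correlators of the bounded operators $\tanh\MO_i(f)$, with $f$ real and supported in the diamond of $A$ or of $B$, converge to those of the generalized free fields.
\item[(T)] \emph{Confined phase.} At the given value of $q$, $Z_N(q^2)\to Z_\infty(q^2)<\infty$.
\end{itemize}
We now prove that (F) and (T) imply
\beq\label{limit}
\lim_{N\to\infty}\MI^{(N)}_{AB}=\MI^{(\infty)}_{AB}.
\eeq
The idea is that, by (\ref{Z}) and (T), finitely many single-trace observables account for almost all of $\Vert\rho_N\Vert_2$, so that $\rho_N$ can be recovered from them. The link between the norm $\Vert\cdot\Vert_2$ and recovery is taken from \cite{jencova,CS}.

We need a way to compare different values of $N$. Let $\MC$ be the universal unital $C^*$-algebra generated by self-adjoint contractions labelled by the pairs $(i,f)$. Sending each generator to $\tanh\MO_i(f)$ defines homomorphisms $\pi_N:\MC\to\MM_N$, and $\pi_\infty(\MC)$ is weakly dense in $\MM_\infty$. By (F), the states $\rho_N\circ\pi_N$ and $\sigma_N\circ\pi_N$ converge on polynomials, and therefore on all of $\MC$.

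The algebra $\MM_\infty$ is generated by an increasing sequence of type I factors, each describing finitely many oscillators (see Sec.~\ref{gff}). It is therefore also generated by an increasing sequence of matrix algebras. Fix $\epsilon>0$. By (d), one of these matrix algebras $\MF$ has the property that restriction to $\MF$ lowers both $\Vert\rho_\infty\Vert_2^2$ and $S(\rho_\infty\Vert\sigma_\infty)$ by less than $\epsilon$.

Let $e_{ij}$, $1\le i,j\le k$, be matrix units of $\MF$. The column $(e_{11},\dots,e_{1k})^T$ has norm one. By Kaplansky's density theorem it is a strong limit of columns $(\pi_\infty(y_1),\dots,\pi_\infty(y_k))^T$ with $y_j\in\MC$ and $\sum_jy_j^*y_j\le1$. The map
\beq
\Phi(e_{ij})=y_i^*y_j+\frac{\delta_{ij}}{k}\Big(1-\sum_ly_l^*y_l\Big)
\eeq
from $\MF$ to $\MC$ is unital and completely positive, and $\pi_\infty\Phi(e_{ij})$ approximates $e_{ij}$ weakly. Put $V_N\psi=\psi\circ\pi_N\circ\Phi$. On a matrix algebra, the relative entropy and the norms are continuous functions of both states near a faithful reference state. We can therefore fix the $y_j$ so that $V_\infty\sigma_\infty$ is faithful and
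\beq\label{choice}
\Vert V_\infty\rho_\infty\Vert_2^2>Z_\infty(q^2)-\epsilon,\qquad
S(V_\infty\rho_\infty\Vert V_\infty\sigma_\infty)>\MI^{(\infty)}_{AB}-\epsilon .
\eeq

The $k\times k$ density matrices $V_N\rho_N$ and $V_N\sigma_N$ converge to $V_\infty\rho_\infty$ and $V_\infty\sigma_\infty$. With (c) and (\ref{choice}), this gives $\liminf\MI^{(N)}_{AB}\ge\MI^{(\infty)}_{AB}-\epsilon$.

For the opposite inequality, expand the square and use that $V_N^\dagger$ is a contraction:
\beq
\Vert\rho_N-V_N^\dagger V_N\rho_N\Vert_2^2\le\Vert\rho_N\Vert_2^2-\Vert V_N\rho_N\Vert_2^2 .
\eeq
For $1<p\le2$, the triangle inequality, (a), (c) and (\ref{Z}) then give
\beq
\Vert\rho_N\Vert_p\le\Vert V_N\rho_N\Vert_p+\Big(Z_N(q^2)-\Vert V_N\rho_N\Vert_2^2\Big)^{1/2}.
\eeq
By (T) and (\ref{choice}), the limit of the right hand side is at most $\Vert V_\infty\rho_\infty\Vert_p+\sqrt\epsilon\le\Vert\rho_\infty\Vert_p+\sqrt\epsilon$. Since $\epsilon$ was arbitrary, (b) yields
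\beq
\limsup_{N\to\infty}\MI^{(N)}_{AB}\le\frac{p}{p-1}\log\Vert\rho_\infty\Vert_p .
\eeq
Letting $p\downarrow1$ completes the proof of (\ref{limit}).

\subsection{Generalized free fields}\label{gff}

Bosonic and fermionic fields contribute additively to $\MI^{(\infty)}_{AB}$, so we take one statistics at a time. Let $\hh$ be the one-particle space, and write ``tr'' for the trace on it. We assume $\tr q^{2H}<\infty$, which is equivalent to $Z_\infty(q^2)<\infty$.

Identify a Hermitian smeared field with the vector that it creates from $\Omega$. The fields of the two regions then span closed real subspaces $\hh_A,\hh_B\subset\hh$. By locality, $\langle f_B,f_A\rangle$ is real for bosons and imaginary for fermions.

Choose increasing even-dimensional subspaces $E_A\subset\hh_A$ with dense union, and likewise $E_B\subset\hh_B$. For bosons we require the commutator to be nondegenerate on each of them. This is possible because $K$ has no eigenvectors in $\hh$, so that the commutator is nondegenerate on $\hh_A$ and $\hh_B$. By (d),
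\beq
\MI^{(\infty)}_{AB}=\lim\,\big[S(E_A)+S(E_B)-S(E_A\oplus E_B)\big],
\eeq
where $S(E)$ is the entropy of the finitely many oscillators in $E$.

We write these entropies as integrals of determinants, as is customary for free fields \cite{CH}. For a basis $f_j$ of $E$ and $0\le\theta<1$, define the positive definite matrix
\beq
G_\theta(E)_{jk}=\frac{1+\theta}{2}\langle f_j,f_k\rangle+\frac{1-\theta}{2}\langle f_k,f_j\rangle .
\eeq
In a canonical basis of normal modes it splits into $2\times2$ blocks. A bosonic mode with occupation number $(\gamma-1)/2$ has block determinant $\gamma^2-\theta^2$. A fermionic mode with occupation number $(1-\gamma)/2$ has block determinant $1-\gamma^2\theta^2$. Their entropies are
\begin{align}
\tfrac{\gamma+1}{2}\log\tfrac{\gamma+1}{2}-\tfrac{\gamma-1}{2}\log\tfrac{\gamma-1}{2}&=1-\log2+\frac12\int_0^1d\theta\,\log(\gamma^2-\theta^2),\\
-\tfrac{1+\gamma}{2}\log\tfrac{1+\gamma}{2}-\tfrac{1-\gamma}{2}\log\tfrac{1-\gamma}{2}&=\log2+\frac12\int_0^1\frac{d\theta}{\theta^2}\,\log(1-\gamma^2\theta^2).
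\end{align}
The constants cancel in the mutual information. Changes of canonical basis have determinant $\pm1$, and by locality the union of canonical bases of $E_A$ and $E_B$ is canonical. Set $\theta=\tanh\pi t$, and let
\beq
c=\cosh\pi t\quad\text{for bosons},\qquad c=\sinh\pi t\quad\text{for fermions}.
\eeq
For either statistics,
\beq\label{finite}
S(E_A)+S(E_B)-S(E_A\oplus E_B)=-\frac\pi2\int_0^\infty\frac{dt}{c^2}\,
\log\frac{\det G_\theta(E_A\oplus E_B)}{\det G_\theta(E_A)\,\det G_\theta(E_B)} .
\eeq

For $f,f'\in\hh_A$, Tomita's relation gives $\langle f',f\rangle=\langle\Mo_A^{1/2}f,\Mo_A^{1/2}f'\rangle$, and similarly for $B$. Hence $G_\theta(E_A)$ and $G_\theta(E_B)$ are the Gram matrices of the vectors $W_Af_j$ and $W_Bf_j$, where
\begin{align}
W_A&=U\Big(\tfrac{1+\theta}{2}+\tfrac{1-\theta}{2}\Mo_A\Big)^{1/2}=(\cosh\pi t\;\Sigma_{-t})^{-1/2}\,U\Mo_A^{1/4},\nonumber\\
W_B&=\Big(\tfrac{1+\theta}{2}+\tfrac{1-\theta}{2}\Mo_B\Big)^{1/2}=(\cosh\pi t\;\Sigma_{t})^{-1/2}\,\Mo_B^{1/4},
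\qquad \Sigma_t\equiv\frac{1}{\cosh\pi(K-t)} .
\end{align}
Here we used (\ref{modular}). The mixed entries of $G_\theta$ are $\langle f_B,f_A\rangle$ for bosons and $\theta\langle f_B,f_A\rangle$ for fermions. By (\ref{BDL}), both equal $\langle W_Bf_B,XW_Af_A\rangle$, where $X$ is the Hilbert--Schmidt operator
\beq
X=c\;\Sigma_t^{1/2}\,q^H\,\Sigma_{-t}^{1/2}.
\eeq
By the Schur complement formula, the ratio of determinants in (\ref{finite}) is $\det(1-P_AX^\dagger P_BXP_A)$. Here $P_A$ and $P_B$ project onto the complex spans of $W_AE_A$ and $W_BE_B$.

The operator $W_A$ is isometric on $\hh_A$, and it maps $\hh_A+i\hh_A={\rm Dom}\,\Mo_A^{1/2}$ onto $\hh$. Therefore $P_A$ increases to the identity, and so does $P_B$. The singular values of $P_BXP_A$ are smaller than one, since $G_\theta>0$, and they increase to those of $X$. By monotone convergence, the limit of (\ref{finite}) is obtained by replacing the ratio with $\det(1-X^\dagger X)$.

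This determinant involves only generators of $SL(2,\mathbb R)$, so it factorizes over the irreducible representations in $\hh$. The representation of lowest weight $h$ has character $q^h/(1-q)$. Summing over both statistics, we obtain
\beq\label{sum}
\MI^{(\infty)}_{AB}=\sum_h\nu(h)\,I_h(\eta),\qquad \sum_h\nu(h)\,q^h=(1-q)\,\tr q^H,
\eeq
where
\beq\label{Ih}
I_h=-\frac\pi2\int_0^\infty\frac{dt}{c^2}\,\log\tau_h,\qquad
\tau_h={\det}_h\big(1-c^2\,q^H\Sigma_t\,q^H\Sigma_{-t}\big).
\eeq
The spins, the conservation laws and the spacetime dimension enter only through the multiplicities $\nu(h)$. For free massless fields, (\ref{sum}) is the partial wave expansion used in \cite{ACHM,AM}.

\subsection{Closed form of the determinant}\label{closed}

Let $h\ge1/2$, which unitarity guarantees for $d\ge3$, and put $z=h-\frac12+it$. Realize the representation on holomorphic functions in the unit disk, with reproducing kernel $(1-u\bar u')^{-2h}$. Then
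\beq
(q^Hf)(u)=q^hf(qu),\qquad (e^{isK}f)(u)=g_s'(u)^hf(g_s(u)),\qquad g_s(u)=\frac{u+\tanh\frac s2}{1+u\tanh\frac s2}.
\eeq
The reflection $(\Pi f)(u)=f(-u)$ commutes with $H$ and reverses $K$. Thus $\Sigma_{-t}=\Pi\Sigma_t\Pi$ and
\beq
\tau_h=\det(1-c^2M^2),\qquad M=\Pi\,q^H\,\Sigma_t .
\eeq

Insert the Fourier representation
\beq\label{fourier}
\Sigma_t=\int_{-\infty}^{\infty}\frac{ds}{2\pi}\,\frac{e^{is(K-t)}}{\cosh(s/2)}
\eeq
and, for real $u$, change variables to $y=g_s(u)\in(-1,1)$. One has $ds=2\,dy/(1-y^2)$ and
\beq
g_s'(u)=\frac{1-y^2}{1-u^2},\qquad e^s=\frac{(1+y)(1-u)}{(1-y)(1+u)},\qquad
\cosh\frac s2=\frac{1-uy}{\sqrt{(1-u^2)(1-y^2)}} .
\eeq
It follows that
\beq\label{kernel}
(Mf)(u)=\frac{q^h}{\pi}\int_{-1}^1\frac{w(y)}{w(-qu)}\,\frac{f(y)\,dy}{1+quy},\qquad w(y)=(1-y)^z(1+y)^{\bar z}.
\eeq

The kernel in (\ref{kernel}) is bounded, so it also defines a Hilbert--Schmidt operator on $L^2(-1,1)$. Both this operator and $M$ take values in the functions holomorphic for $|u|<1/q$, and they agree on such functions. They therefore have the same nonzero eigenvalues, with the same algebraic multiplicities. Lidskii's theorem gives
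\beq\label{cyclic}
\tr M^{2k}=\int_{[-1,1]^{2k}}\prod_{j=1}^{2k}\frac{q^h}{\pi}\,\frac{r(y_j)\,dy_j}{1+qy_jy_{j+1}},\qquad
r(y)=\Big(\frac{1-y}{1+qy}\Big)^{z}\Big(\frac{1+y}{1-qy}\Big)^{\bar z},
\eeq
with $y_{2k+1}=y_1$.

Reverse the sign of every second variable. The denominators become $1-qy_jy_{j+1}$, and the weights alternate between $r(y)$ and $r(-y)=\overline{r(y)}$. Next substitute
\beq
x=\frac{(1+q)(1+y)}{2(1+qy)}\in(0,1).
\eeq
A direct computation gives
\beq
1-x=\frac{1-q}{2}\,\frac{1-y}{1+qy},\qquad
\frac{x}{1-\eta x}=\frac{(1+q)^2}{2(1-q)}\,\frac{1+y}{1-qy},\qquad
\frac{\sqrt{dx\,dx'}}{1-\eta xx'}=\frac{1+q}{2}\,\frac{\sqrt{dy\,dy'}}{1-qyy'} .
\eeq
Hence $\mu(x)\equiv x^{\bar z}(1-x)^z(1-\eta x)^{-\bar z}$ equals $(\frac{1+q}{2})^{2h-1}r(y)$ times a constant phase. The phases cancel between $\mu$ and $\bar\mu$, and $\eta^h(\frac{1+q}{2})^{2h}=q^h$. Expanding each $(1-\eta x_jx_{j+1})^{-1}$ in a geometric series turns (\ref{cyclic}) into $\tr(\Gamma\Gamma^\dagger)^k$, where $\Gamma$ is a Hankel matrix. Since the traces of all powers agree,
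\beq\label{hankel}
\tau_h=\det(1-c^2\,\Gamma\Gamma^\dagger),\qquad
\Gamma_{ij}=\frac{\eta^{h+(i+j)/2}}{\pi}\int_0^1x^{i+j}\mu(x)\,dx,\quad i,j\ge0 .
\eeq
This holds for every real $h\ge1/2$ and for both statistics.

Suppose now that $h$ is an integer for bosons, or a half-odd integer for fermions. Put $n=2h-1$. Then $\bar z=n-z$ and $c=|\sin\pi z|$. We use the identity of Geronimo--Case and Borodin--Okounkov \cite{BO}. Let $\varphi=\varphi_+\varphi_-$, with $\log\varphi_\pm=\sum_{k>0}\alpha_{\pm k}\zeta^{\pm k}$ analytic near $|\zeta|=1$, and let $b=\varphi_-/\varphi_+$. Denoting Fourier coefficients by subscripts, the identity states that
\beq\label{BO}
\det(\varphi_{i-j})_{i,j=1}^n=e^{\sum_{k>0}k\alpha_k\alpha_{-k}}\,\det(1-Y),\qquad
Y_{ij}=\sum_{l\ge0}b_{n+1+i+l}\,(b^{-1})_{-n-1-l-j},
\eeq
where the indices of $Y$ run over $i,j\ge0$. We choose
\beq\label{symbol}
\varphi_+=(1-\sqrt\eta\,\zeta)^{-z},\qquad\varphi_-=(1-\sqrt\eta/\zeta)^{-\bar z}.
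\eeq
The Fourier coefficients of $\varphi$ are then (\ref{entries}), and the exponential in (\ref{BO}) is $(1-\eta)^{-|z|^2}$. On the circle $|b|=1$, so $(b^{-1})_{-k}=\overline{b_k}$.

For $k>{\rm Re}\,z$, Euler's integral gives $(-1)^k\binom zk=-\frac{\sin\pi z}{\pi}\int_0^1x^{k-1-z}(1-x)^zdx$. Multiplying the two binomial series in $b$, we find
\beq\label{bk}
b_k=-\frac{\sin\pi z}{\pi}\,\eta^{k/2}\int_0^1\frac{x^{k-1-z}(1-x)^z}{(1-\eta x)^{\bar z}}\,dx
=(-\sqrt\eta)^k\binom zk\,{}_2F_1(\bar z,k-z;k+1;\eta).
\eeq
Comparison with (\ref{hankel}) shows that $b_{n+1+i+j}=-\sin(\pi z)\,\Gamma_{ij}$, so that $Y=c^2\,\Gamma\Gamma^\dagger$. We conclude that $\tau_h=(1-\eta)^{|z|^2}T_n$, and
\beq\label{Iclosed}
I_h(\eta)=-\frac\pi2\int_0^\infty\frac{dt}{|\sin\pi z|^2}\,\log\Big[(1-\eta)^{|z|^2}\,T_n\Big],\qquad n=2h-1,\quad z=\frac n2+it .
\eeq
The symbol (\ref{symbol}) is the one associated with the hypergeometric kernel in \cite{BO}. A relation between such kernels and twist correlators of Dirac fields on the hyperbolic disk was found in \cite{lisovyy}.

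For these weights, $I_h$ is itself the mutual information of two intervals for a chiral field: the derivative $\partial^{h-1}j$ of a current, or $\partial^{h-1/2}\psi$ of a Majorana fermion. Applying (\ref{Z}) to that field gives
\beq\label{tail}
0\le I_h\le\mp\sum_{j\ge0}\log\big(1\mp q^{2(h+j)}\big)\le\frac{q^{2h}}{(1-q^2)(1-q^{2h})},
\eeq
with the upper signs for bosons.

\section{The Order $N^0$ Mutual Information in $\MN=4$ SYM}

We now count the weights $h$ that occur in AdS$_5\times S^5$, which completes the proof of (\ref{main}). We then extract the long distance expansion and compare with earlier results.

\subsection{Single-trace operators at strong coupling}

The single-trace operators whose dimensions stay finite as $\lambda\to\infty$ are those dual to the Kaluza--Klein modes of type IIB supergravity \cite{KRN}. Their conformal primaries form towers with $SU(4)$ Dynkin labels $[i,\ell,j]$ and dimensions $\Delta=\Delta_0+\ell$, $\ell\ge0$. In the table below, $F(q)=(1-q)^5\sum_\ell\dim[i,\ell,j]\,q^\ell$ follows from Weyl's dimension formula. The function $Q(q)$ is the sum of $q^{\Delta_0}$ over the towers with the given or conjugate labels, weighted by the number of Lorentz components.
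\begin{center}
\begin{tabular}{c@{\qquad}l@{\qquad}l}
\hline
labels & $F(q)$ & $Q(q)$\\
\hline
$[0,\ell,0]$ & $1+q$ & $1+6q^2+11q^4+6q^6+q^8$\\
$[0,\ell,2]$ & $10-5q+q^2$ & $2q^3+6q^5+2q^7$\\
$[1,\ell,1]$ & $15-11q+5q^2-q^3$ & $4q^3+8q^5+4q^7$\\
$[2,\ell,2]$ & $84-120q+69q^2-15q^3$ & $q^6$\\
$[0,\ell,1]$ & $4$ & $4q^{3/2}(1+4q^2+4q^4+q^6)$\\
$[1,\ell,2]$ & $36-40q+20q^2-4q^3$ & $4q^{9/2}(1+q^2)$\\
\hline
\end{tabular}
\end{center}

Two subtractions must be made from $\sum FQ/(1-q)^5$. The terms $1+6q+16q^{3/2}+6q^2$ are the identity and the $U(1)$ multiplet, which are not single-particle states of the $SU(N)$ theory. The terms $15q^4+16q^{9/2}+4q^5$ account for the conservation of the R-currents, the supercurrents and the stress tensor. Dividing the remainder by $(1-q)^4$ adds the descendants and gives $\tr q^H$. With $x=\sqrt q$, the result is (cf.~\cite{BBMS})
\beq\label{char}
(1-q)\,\tr q^H=\frac{x^4\,(20-80x+146x^2-144x^3+81x^4-24x^5+3x^6)}{(1-x)^8}=\sum_{n\ge3}\nu_n\,x^{n+1}.
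\eeq
For $n\ge2$ the coefficient of $x^{n+1}$ is a polynomial in $n$ of degree seven. Its values for $n=2,\dots,9$ are $0,20,80,226,544,1185,2400,4587$, and these identify it with (\ref{nun}).

All bosons in the table have integer dimension, and all fermions have half-odd dimension. Thus (\ref{Iclosed}) applies to every term of (\ref{sum}), and $\MI^{(\infty)}_{AB}$ is the right hand side of (\ref{main}). By (\ref{tail}), truncating the sum at $n=n_0$ gives a lower bound whose error is at most
\beq\label{error}
\frac{1}{(1-q^2)(1-q^4)}\sum_{n>n_0}\nu_n\,q^{n+1}.
\eeq

It remains to locate the range of assumption (T). The function $Z_N(q^2)$ is the partition function on the unit $S^3$, without Casimir energy, at inverse temperature $\beta=-2\log q$. In the supergravity limit it is given by the gas of free particles in AdS when $\beta>2\pi/3$ \cite{witten,AMMPV}. This condition reads $q<e^{-\pi/3}$, or $L>2a\cosh(\pi/6)$. In this range (\ref{limit}) establishes (\ref{main}).

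\subsection{Long distance expansion to all orders}\label{expansion}

The Taylor coefficients of $T_n$ in $\eta$ are symmetric polynomials in $z$ and $\bar z$ with rational coefficients. Those of $\log\tau_h$ are therefore rational polynomials in $t^2$. They can be integrated with
\beq\label{moments}
\pi\int_0^\infty\frac{t^{2k}\,dt}{\cosh^2\pi t}=\big|(1-2^{1-2k})B_{2k}\big|\quad(k\ge0),\qquad
\pi\int_0^\infty\frac{t^{2k}\,dt}{\sinh^2\pi t}=|B_{2k}|\quad(k\ge1),
\eeq
where $B_{2k}$ are the Bernoulli numbers. By (\ref{error}), only the terms with $n<m$ contribute at order $\eta^m$. Every coefficient of the expansion is thus a rational number, obtained by finite algebra.

We check that integrating term by term gives a true asymptotic expansion. Regard $z$ and $\bar z=n-z$ as analytic functions of $t$. If $|\eta|(1+|t|^2)\le\epsilon_n$ with $\epsilon_n$ small enough, the symbol $\varphi$ is uniformly close to $1$ and $|\log\tau_h|\le1$. For $\eta(1+t^2)\le\epsilon_n/2$, Cauchy's estimate then bounds the remainder of order $m$ by a constant times $[\eta(1+t^2)]^m$. For fermions, $\log\tau_h$ is even in $t$ and vanishes at $t=0$. This supplies a further factor $t^2$ at small $t$, which cancels the pole of the weight.

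For the remaining values of $t$, note that $\varphi>0$ on the circle and that $\log\varphi$ has zero mean. Concavity of the logarithm gives $T_n\ge1$, and so $0\le-\log\tau_h\le-|z|^2\log(1-\eta)$. Since the weight decays as $e^{-2\pi t}$, this range contributes less than any power of $\eta$.

\subsection{The first terms and their dependence on the coupling}

To obtain the first coefficients, write $-\log\tau_h=\tr Y+\frac12\tr Y^2+\cdots$, where $\tr Y^k=\MO(\eta^{2hk})$. By (\ref{fourier}), the first term contributes to $I_h$
\beq
\frac\pi2\int_0^\infty dt\;\tr\big(q^H\Sigma_tq^H\Sigma_{-t}\big)=\frac18\int_{-\infty}^\infty\frac{ds}{\cosh^2(s/2)}\;\tr\big(q^He^{isK}\big)^2 .
\eeq
This is the two-replica sector of \cite{ACGP,ABPV,jia1}. Since $Y\ge0$, we see that it is a lower bound for generalized free fields.

The eigenvalues of $q^He^{isK}$ are $\xi^{h+j}$, $j\ge0$, where $\xi<1$ is the multiplier of the map $u\mapsto g_s(qu)$. It satisfies $\xi/(1+\xi)^2=\eta/[4\cosh^2(s/2)]$. Lagrange inversion gives
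\beq
\tr\big(q^He^{isK}\big)^2=\frac{\xi^{2h}}{1-\xi^2}=\sum_{m\ge2h}\binom{2m-2}{m-2h}\Big(\frac{\eta}{4\cosh^2(s/2)}\Big)^m,
\eeq
and the integral over $s$ yields
\beq\label{first}
I_h=\sum_{m\ge2h}\frac{(m!)^2}{2\,(2m+1)!}\binom{2m-2}{m-2h}\eta^m+\MO(\eta^{4h}).
\eeq

Below order $\eta^{10}$, the only correction to (\ref{first}) in the sum (\ref{main}) comes from $\frac12\tr Y^2$ with $h=2$. For this weight, put $v=t^2+\frac14$. Equation (\ref{bk}) gives
\beq
\tr Y=|b_4|^2+2|b_5|^2+\cdots=\frac{v^2(v+2)^2}{576}\,\eta^4\Big[1+\frac{52-8v}{25}\,\eta+\MO(\eta^2)\Big],
\eeq
and $\tr Y^2=(\tr Y)^2+\MO(\eta^{10})$. Integrating with (\ref{moments}), we find that the correction to $I_2$ is
\beq\label{second}
\frac{181}{6126120}\,\eta^8+\frac{313}{14549535}\,\eta^9+\MO(\eta^{10}).
\eeq
Summing (\ref{first}) and (\ref{second}) with the multiplicities (\ref{nun}), we arrive at
\begin{align}\label{series}
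\MI^{(\infty)}_{AB}={}&\frac{\eta^4}{63}+\frac{10\,\eta^5}{231}+\frac{321\,\eta^6}{4004}+\frac{49\,\eta^7}{390}
+\Big(\frac{61}{340}+\frac{181}{306306}\Big)\eta^8\nonumber\\
&+\Big(\frac{78}{323}+\frac{1252}{2909907}\Big)\eta^9+\MO(\eta^{10}).
\end{align}
The second number in each bracket lies beyond the two-replica sector. The leading term is $\frac{256}{63}(a/L)^8$, which is the coefficient of \cite{AF} for twenty scalars of dimension two.

At finite $\lambda$, the planar spectrum also contains long multiplets. Wherever (F) and (T) hold, they add their own terms to (\ref{sum}), with $\tau_h$ given by (\ref{hankel}). Let $Z_{\rm long}$ be the partition function of these fields alone. Applying (\ref{Z}) to them gives
\beq
0\le\MI^{(\infty)}_{AB}(\lambda)-\MI^{(\infty)}_{AB}(\lambda=\infty)\le\log Z_{\rm long}(q^2)=\MO(\eta^{2\Delta_K}).
\eeq
Here $\Delta_K$ is the lowest unprotected dimension. It exceeds $2$ for $\lambda>0$ and grows as $2\lambda^{1/4}$ at strong coupling \cite{GKP}. All terms of order lower than $\eta^{2\Delta_K}$ are therefore independent of the coupling. This confirms the scaling $N^0L^{-8}$ proposed in \cite{MV}, and shows that the factor $\lambda^{-2}$ found there is absent.

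\subsection{Other theories and comparison with known results}

For $h=1/2$ we have $T_0=1$, and (\ref{Iclosed}) gives $-\frac1{12}\log(1-\eta)$. This is the known result for a chiral Majorana fermion \cite{CFH,LX}. For $h=1$ we have $T_1={}_2F_1(\frac12+it,\frac12-it;1;\eta)$, and
\beq
I_1=\frac{\eta^2}{60}+\frac{\eta^3}{70}+\frac{11\,\eta^4}{840}+\cdots,
\eeq
in agreement with the chiral current \cite{ACHP,ACHM}.

The boundary gravitons of AdS$_3$ form two representations with $h=2$. Their mutual information is thus $2I_2$, a single integral involving a $3\times3$ determinant. Equations (\ref{first}) and (\ref{second}) give
\beq
2I_2=\frac{\eta^4}{630}+\frac{2\,\eta^5}{693}+\frac{15\,\eta^6}{4004}+\frac{\eta^7}{234}+\frac{167\,\eta^8}{36036}+\frac{69422\,\eta^9}{14549535}+\cdots .
\eeq
These are the coefficients obtained from one-loop determinants on Schottky handlebodies in \cite{BDHM,BM}. The last two provide an independent test of (\ref{second}).

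For free fields in four dimensions no large $N$ limit is involved. The one-particle characters of the real scalar, the Maxwell field and the Dirac field are $(q+q^2)/(1-q)^3$, $(6q^2-2q^3)/(1-q)^3$ and $8q^{3/2}/(1-q)^3$. Hence, for all $0<\eta<1$,
\beq
\MI^{\rm scalar}_{AB}=\sum_{n=1,3,\dots}n\,I_{\frac{n+1}2},\qquad
\MI^{\rm Maxwell}_{AB}=\sum_{n=3,5,\dots}2n\,I_{\frac{n+1}2},\qquad
\MI^{\rm Dirac}_{AB}=\sum_{n=2,4,\dots}4n\,I_{\frac{n+1}2},
\eeq
with $I_h$ given by (\ref{Iclosed}). The first two sums begin as $\frac{\eta^2}{60}+\frac{\eta^3}{70}+\frac{13\eta^4}{840}$ and $\frac{\eta^4}{210}$. These match the expansions quoted in \cite{ACHM}, where only the combination $2\MI^{\rm scalar}_{AB}-\MI^{\rm Maxwell}_{AB}$ was obtained exactly. The third sum gives the quantity computed in \cite{AM}, for $d=4$, with no differential equation left to solve.

\section{Conclusions}

We have determined the order $N^0$ mutual information of two balls in strongly coupled $\MN=4$ SYM at finite separation. The result, Eq.~(\ref{main}), rests on three steps. Factorization and convergence of one thermal partition function force the mutual information to converge to that of the generalized free fields. The latter depends only on the one-particle character. For the integer and half-odd dimensions of supergravity, each of its terms reduces to a finite Toeplitz determinant. The first step also derives the FLM prescription for two balls from the boundary theory, in the range where (T) holds.

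The properties (F) and (T) are inputs from the standard large $N$ description of the gauge theory, and we have not proved them. The argument does not reach the interval between $L=2a\cosh(\pi/6)$ and the transition to the connected minimal surface. There $\Vert\rho_N\Vert_2$ grows with $N$, and a proof along the same lines would require control of $\Vert\rho_N\Vert_p$ for $p$ closer to one. We have also not addressed the $1/N^2$ corrections, which depend on the interactions of the bulk fields.

\end{document}
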